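\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
\newcommand{\Spec}{\operatorname{Spec}^{\mathrm h}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}

\title{Ascent of Gorenstein duality by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

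\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barthel, Heard, and Valenzuela which
computes the local cohomology of the relative dualizing module of a finite
morphism of Noetherian $\bE_\infty$-ring spectra. The two modules to be compared
represent the same functor on torsion modules, and checking this comes down to
the fact that the dual of a finite field extension has rank one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Benson and Greenlees \cite{bg} proved, for a finite group $G$ and a field $k$,
that the local cohomology of $C^*(BG,k)$ at a homogeneous prime ideal $\fp$
realizes a shift of the injective hull of $H^*(G,k)/\fp$. Building on a second
proof by Benson \cite{benson}, Barthel, Heard, and Valenzuela
\cite[Thm.~4.27]{bhv} showed that this property ascends along any finite morphism
$f\colon R\to S$ of Noetherian ring spectra, up to a twist by the relative
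dualizing module $\omega_f=\Hom_R(S,R)$. Their theorem has since been applied to
$p$-compact groups \cite{bchv} and to chromatic group cohomology \cite{pw}.

The proof in \cite{bhv}, which is the only one we know in this generality, treats
all primes of $\pi_*S$ over a given prime $\fq$ of $\pi_*R$ together. It splits
the induced local cohomology into a sum over this fiber by the base change theorem
\cite[Cor.~7.10]{bik_coloc}, and splits the coinduced injective hull following
\cite{bk}. The two sums are compared by Grothendieck--Neeman duality \cite{bds}.
One summand is then extracted using the orthogonality relation
\cite[Prop.~6.1.7]{hps} and a description of torsion modules derived from the
local cohomology spectral sequence.

Our aim is to show that one can work with a single prime and dispense with these
tools.

\subsection{Main results}

Write $I_\fp$ for the injective hull of $(\pi_*R)/\fp$ and $T_R(I_\fp)$ for its
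Brown--Comenetz lift to an $R$-module. Following \cite[Def.~4.21]{bhv}, we call
$R$ \emph{absolute Gorenstein with shift $\nu$} if
$\Gamma_\fp R\simeq\Sigma^{\nu+d}T_R(I_\fp)$ for each $\fp\in\Spec(\pi_*R)$,
where $d=\dim(\pi_*R)/\fp$ is the dimension of $\fp$. The result to be proved is
the following.

\begin{thm*}[Corollary~\ref{cor:main}]
Let $f\colon R\to S$ be a morphism of Noetherian $\bE_\infty$-ring spectra which
makes $S$ a compact $R$-module. If $R$ is absolute Gorenstein with shift $\nu$,
then each $\fp\in\Spec(\pi_*S)$ of dimension $d$ satisfies
\[
\Gamma_\fp S\otimes_S\omega_f\simeq\Gamma_\fp\omega_f\simeq\Sigma^{\nu+d}T_S(I_\fp).
\]
Consequently $\pi_*\Gamma_\fp\omega_f\cong (I_\fp)_{*-\nu-d}$ as $\pi_*S$-modules.
\end{thm*}

This contains both \cite[Thm.~4.27]{bhv}, where $\omega_f$ is also assumed to be
invertible, and the version in the introduction of that paper, where it is not.

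Local cohomology, coinduction, and Brown--Comenetz lifts are all characterized by
the maps into them. We therefore map an arbitrary $\fp$-torsion $S$-module into
both sides and use Yoneda's lemma. Such a module is $\fq$-torsion over $R$ for
the preimage $\fq$ of $\fp$, which is all that is needed to bring in the
hypothesis on $R$. The other primes over $\fq$ never appear. The one step that is
not formal is a rank count over graded fields (Lemma~\ref{lem:change}).

Section~\ref{sec:prelim} unwinds the definitions, and Section~\ref{sec:main}
contains the argument. We use no result of \cite{bhv}. The only inputs are
algebraic localization of module spectra, Brown representability, the
description of compact modules as the thick subcategory generated by the ring,
and, to match the two values of $d$, the going-up and incomparability theorems.

The individual ingredients have precedents. Lemmas~\ref{lem:torsion}
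and~\ref{lem:hull} are well known and are proved here for completeness.
Lemma~\ref{lem:change} is a graded, non-local form of the classical fact that
coinduction along a finite local homomorphism preserves the injective hull of the
residue field; see for instance \cite{hochster}. Adjunction is used to coinduce
Brown--Comenetz lifts in \cite[Prop.~4.9]{bhv}, following \cite{bk}, and local
duality is phrased as a representability statement in \cite{bikp}. For algebras
over a field, ascent at the maximal ideal appears in
\cite[Lem.~19.6]{greenlees}. Our contribution is the passage from these
ingredients to the theorem at an arbitrary prime.

\subsection{Notation and conventions}

Ring spectra are $\bE_\infty$ and have Noetherian homotopy ring. We write
$\Hom_R(X,Y)$ for the mapping $R$-module and $[X,Y]_R$ for its $\pi_0$. For
$f\colon R\to S$, restriction of scalars is left implicit, and its right adjoint
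is denoted $f_!=\Hom_R(S,-)$. Thus $\omega_f=f_!R$.

Discrete rings are graded-commutative and Noetherian, and their modules, ideals,
and elements are graded or homogeneous. For such a ring $A$, we write $\Hom_A$
for the graded module of homomorphisms and $\Hom^0_A$ for its degree zero part.
If $\fp$ is prime, then $A/\fp$ is strictly commutative, since it is either
concentrated in even degrees or of characteristic $2$. Inverting its nonzero
elements gives the graded field $k(\fp)$. Modules over a graded field are free
and have a well-defined rank.

We denote by $N[\fp]$ the submodule of $N$ annihilated by $\fp$. A module is
\emph{$\fp$-torsion} if each element is killed by a power of $\fp$, and
\emph{$\fp$-local} if the elements outside $\fp$ act invertibly on it. A module
spectrum has one of these properties if its homotopy does.

\section{Torsion modules and injective hulls}\label{sec:prelim}

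In this section we define the two sides of the theorem and record their universal
properties. Fix a ring spectrum $R$ and a prime $\fp$ of $A=\pi_*R$.

\subsection{Local cohomology}

For a set $U$ of elements of $A$ and $M\in\Mod_R$, there is a natural map
$M\to M[U^{-1}]\simeq R[U^{-1}]\otimes M$ which inverts $U$ on homotopy groups
and is initial among maps to modules on which $U$ acts invertibly; see
\cite[Ch.~V]{ekmm} or \cite[Thm.~3.3.7]{hps}. For a single element $a$, this is
the mapping telescope $M[1/a]$. For the complement of $\fp$, we write $M_\fp$.

Let $\kos{R}{a}$ be the cofiber of multiplication by $a$, and let
$\kos{R}{\fp}=\bigotimes_i\kos{R}{a_i}$ for chosen generators $a_1,\dots,a_n$
of $\fp$.

\begin{defn}
Let $\cT_\fp\subseteq\Mod_R$ be the localizing subcategory generated by the
$\kos{R}{\fr}$ for primes $\fr\supseteq\fp$, and let $\Gamma_{\cV(\fp)}$ be right
adjoint to its inclusion. The local cohomology of $M$ at $\fp$ is
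$\Gamma_\fp M=\Gamma_{\cV(\fp)}(M_\fp)$.
\end{defn}

The next lemma is the stable Koszul description of Greenlees and May \cite{gm}.

\begin{lem}\label{lem:torsion}
For every $M$, the module $\Gamma_{\cV(\fp)}M$ is $\fp$-torsion, and the counit
induces a bijection
\[
[X,\Gamma_{\cV(\fp)}M]_R\cong[X,M]_R
\]
whenever $X$ is $\fp$-torsion. Moreover,
$\Gamma_\fp M\simeq(\Gamma_{\cV(\fp)}M)_\fp\simeq\Gamma_\fp R\otimes M$.
\end{lem}

\begin{proof}
A module $X$ is $\fp$-torsion exactly when $X[1/a_i]\simeq0$ for all $i$. In
particular, each $\kos{R}{\fr}$ is $\fr$-torsion, and all objects of $\cT_\fp$
are $\fp$-torsion.

Let $K_i$ be the fiber of $R\to R[1/a_i]$, and put $K=\bigotimes_iK_i$. Then
$K_i$ is a colimit of shifts of the modules $\kos{R}{a_i^s}$, each of which is a
finite extension of shifts of $\kos{R}{a_i}$. Hence
$K\otimes M\in\Loc(\kos{R}{\fp})\subseteq\cT_\fp$. The map $K\otimes M\to M$ is a
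composite of maps $K_i\otimes N\to N$ with cofiber $N[1/a_i]$, and for
$\fp$-torsion $X$ we have
\[
\Hom_R(X,N[1/a_i])\simeq\Hom_R(X[1/a_i],N[1/a_i])\simeq0.
\]
So $\Hom_R(X,K\otimes M)\simeq\Hom_R(X,M)$ for all such $X$. It follows that
$\Gamma_{\cV(\fp)}M\simeq K\otimes M$ and
$\Gamma_\fp M\simeq K\otimes R_\fp\otimes M$, which gives all the claims.
\end{proof}

\subsection{Brown--Comenetz lifts}

If $I$ is an injective $A$-module, then Brown representability provides an
$R$-module $T_R(I)$ with a natural isomorphism
\begin{equation}\label{eq:lift}
[X,T_R(I)]_R\cong\Hom^0_A(\pi_*X,I).
\end{equation}
Letting $X$ run over the shifts of $R$ shows that $\pi_*T_R(I)\cong I$. We need
three properties of $I_\fp$, which go back to Matlis; compare
\cite[Thm.~18.4]{matsumura} for ungraded rings.

\begin{lem}\label{lem:hull}
The module $I_\fp$ is $\fp$-local and $\fp$-torsion, and $I_\fp[\fp]=k(\fp)$.
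\end{lem}

\begin{proof}
Any two nonzero submodules of $A/\fp$ meet, so its essential extension $I_\fp$ is
indecomposable. An element $s\notin\fp$ acts injectively on $A/\fp$, hence on
$I_\fp$. Its image is then a nonzero injective submodule, hence a summand, hence
all of $I_\fp$. So $I_\fp$ is $\fp$-local. Therefore $I_\fp[\fp]$ is a
$k(\fp)$-module, and it equals $k(\fp)$ because it is essential over $A/\fp$.

Now let $x\in I_\fp$ and $a\in\fp$. The kernels of the powers of $a$ on the
Noetherian module $Ax$ stabilize, so $a$ acts injectively on $a^mAx$ for large
$m$. This submodule meets $A/\fp$ trivially, and thus $a^mx=0$.
\end{proof}

\section{The relative dualizing module}\label{sec:main}

We first compare injective hulls along a map of graded rings. The theorem then
follows by composing universal properties.

\subsection{Change of rings}

On torsion modules, Matlis duality does not depend on the ring over which it is
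formed.

\begin{lem}\label{lem:change}
Let $A\to B$ be a map of graded rings, and let $\fp$ be a prime of $B$ with
preimage $\fq$. If $B/\fp$ is finite over $A/\fq$, then there is an isomorphism
\[
\Hom_B(N,I_\fp)\cong\Hom_A(N,I_\fq)
\]
which preserves degrees and is natural in the $\fp$-torsion $B$-module $N$.
\end{lem}

\begin{proof}
The $B$-module $J=\Hom_A(B,I_\fq)$ represents the exact functor
$\Hom_A(-,I_\fq)$, so it is injective. The ring $k(\fq)\otimes_AB/\fp$ is a domain
of finite rank over $k(\fq)$. It is thus a graded field, and so equals $k(\fp)$.
Since $I_\fq[\fq]=k(\fq)$, we obtain
\[
J[\fp]\cong\Hom_A(B/\fp,I_\fq)=\Hom_A(B/\fp,k(\fq))
\cong\Hom_{k(\fq)}(k(\fp),k(\fq)).
\]
The last module has the same finite rank over $k(\fq)$ as $k(\fp)$, so it has rank
one over $k(\fp)$. It has a nonzero element of degree zero, namely any linear
retraction of $k(\fq)\subseteq k(\fp)$. Hence $J[\fp]\cong k(\fp)$, with no shift.

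As $J$ is injective and $k(\fp)\subseteq I_\fp$ is essential, this isomorphism
extends to an embedding $I_\fp\to J$. The embedding splits, say
$J=I_\fp\oplus J'$, and $J'[\fp]=0$ by construction. A $\fp$-torsion module $N$
has no nonzero map to $J'$, so
$\Hom_B(N,I_\fp)=\Hom_B(N,J)\cong\Hom_A(N,I_\fq)$.
\end{proof}

\subsection{The local cohomology of a coinduced module}

It is no harder to coinduce an arbitrary module than to coinduce $R$, and the
hypothesis is needed at one prime only.

\begin{thm}\label{thm:ascent}
Let $f\colon R\to S$ be a morphism of ring spectra which makes $S$ a compact
$R$-module, and let $\fp\in\Spec(\pi_*S)$ have preimage $\fq\in\Spec(\pi_*R)$. If
$D\in\Mod_R$ satisfies $\Gamma_\fq D\simeq T_R(I_\fq)$, then
$\Gamma_\fp f_!D\simeq T_S(I_\fp)$.
\end{thm}

\begin{proof}
Put $A=\pi_*R$ and $B=\pi_*S$. Since $S$ lies in the thick subcategory generated
by $R$ and $A$ is Noetherian, $B$ is finite over $A$. A $\fp$-torsion $S$-module
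$X$ is $\fq$-torsion over $R$, so we have bijections, natural in $X$:
\begin{align*}
[X,T_S(I_\fp)]_S
 &\cong\Hom^0_B(\pi_*X,I_\fp) &&\text{by \eqref{eq:lift}}\\
 &\cong\Hom^0_A(\pi_*X,I_\fq) &&\text{by Lemma~\ref{lem:change}}\\
 &\cong[X,\Gamma_\fq D]_R &&\text{by \eqref{eq:lift} and the hypothesis}\\
 &\cong[X,D_\fq]_R &&\text{by Lemma~\ref{lem:torsion}}\\
 &\cong[X,f_!(D_\fq)]_S &&\text{by adjunction}\\
 &\cong[X,\Gamma_{\cV(\fp)}f_!(D_\fq)]_S &&\text{by Lemma~\ref{lem:torsion}.}
\end{align*}
The targets at the two ends are themselves $\fp$-torsion, by
Lemmas~\ref{lem:hull} and~\ref{lem:torsion}. Yoneda's lemma, applied in the
homotopy category of $\fp$-torsion $S$-modules, shows that they are equivalent.
Localizing at $\fp$ leaves $T_S(I_\fp)$ unchanged, and so
$T_S(I_\fp)\simeq\Gamma_\fp f_!(D_\fq)$.

Finally, compactness of $S$ gives $\Hom_R(S,D_\fq)\simeq\Hom_R(S,D)_\fq$. On
homotopy groups, the map $f_!D\to f_!(D_\fq)$ is therefore localization at
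$A\setminus\fq$. Since $f$ sends this set into $B\setminus\fp$, the map becomes an
equivalence after localizing at $\fp$. Hence
$\Gamma_\fp f_!D\simeq\Gamma_\fp f_!(D_\fq)\simeq T_S(I_\fp)$.
\end{proof}

\begin{cor}\label{cor:main}
Let $f$ be as in Theorem~\ref{thm:ascent}, and let $R$ be absolute Gorenstein with
shift $\nu$. For each $\fp\in\Spec(\pi_*S)$ of dimension $d$, there are
equivalences of $S$-modules
\[
\Gamma_\fp S\otimes_S\omega_f\simeq\Gamma_\fp\omega_f\simeq\Sigma^{\nu+d}T_S(I_\fp).
\]
In particular, $\pi_*\Gamma_\fp\omega_f\cong(I_\fp)_{*-\nu-d}$.
\end{cor}

\begin{proof}
The extension of domains $(\pi_*R)/\fq\subseteq(\pi_*S)/\fp$ is finite, so $\fq$
also has dimension $d$ by going-up and incomparability
\cite[\S9]{matsumura}.\footnote{These theorems apply to chains of homogeneous
primes as well: replace each prime produced by going-up with the prime generated
by its homogeneous elements.} Theorem~\ref{thm:ascent} with $D=\Sigma^{-\nu-d}R$
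now gives the second equivalence. The first is part of Lemma~\ref{lem:torsion}.
\end{proof}

\begin{rem}
If $\omega_f\simeq\Sigma^mS$, the corollary says that $S$ is absolute Gorenstein
with shift $\nu-m$. This is the case from which the Benson--Greenlees theorem is
deduced in \cite{bhv}. Because Theorem~\ref{thm:ascent} concerns one prime and an
arbitrary $D$, it applies equally to the shift functions of \cite{pw} and to ring
spectra that are absolute Gorenstein only up to a twist.
\end{rem}

\begin{rem}
Compactness was used to know that $B/\fp$ is finite over $A/\fq$, and in the last
paragraph of the proof of Theorem~\ref{thm:ascent}. That paragraph is unnecessary
when $D$ is $\fq$-local. For such $D$, and in particular whenever $A$ is local
with maximal ideal $\fq$, the theorem holds for every morphism $f$ such that
$B/\fp$ is finite over $A/\fq$.
\end{rem}

\end{document}
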